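\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\modA}{\operatorname{mod} A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
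\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{When is the noncommutative mirror functor an equivalence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong and Lau attach to a finite collection $\bL$ of Lagrangians a quiver algebra $\cA$, a central element $W$, and a functor from the Fukaya category to $\MF(\cA,W)$ which is injective on $\HF(\bL,U)$. We study when it is bijective. If all odd Floer generators are used as deformations, this happens exactly when the Maurer-Cartan relations have no syzygies, and then $\MF(\cA,W)$ is the category of finite-dimensional modules over the Floer algebra. The condition is automatic when no component of $W$ is nilpotent. For the Jacobi algebra of a single odd-dimensional Lagrangian with non-nilpotent $W$, the same conclusion holds unless $\cA/W$ is finite-dimensional, in which case the image has exactly half the dimension of the target. As an application we prove homological mirror symmetry for the pillowcase and its noncommutative mirrors.
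\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry \cite{Ko} predicts that the Fukaya category of a symplectic manifold $X$ has an algebraic model, made of sheaves or of matrix factorizations. Cho, Hong and Lau \cite{CHL} showed that Floer theory itself produces a candidate model, together with a comparison functor.

Their input is a collection $\bL=\{L_1,\dots,L_k\}$ of compact immersed Lagrangians and a set of odd generators $X_e$ of the Floer algebra $A=\CF(\bL,\bL)$. The dual variables $x_e$ are the arrows of a quiver $Q$. For $b=\sum_e x_eX_e$ one expands
\begin{equation}\label{eq:MC}
m(e^b)=\sum_i W_i\,\one_{L_i}+\sum_f P_f\,Y_f ,
\end{equation}
where the $Y_f$ are the even generators other than the units. The Maurer-Cartan algebra $\cA$ is the completed path algebra of $Q$ modulo the relations $P_f$, and $W=\sum_iW_i$ is central in $\cA$. The main theorem of \cite{CHL} (Theorems 4.7, 4.9 and 6.10 there) gives an $A_\infty$-functor
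\[
\cF:\Fuk(X)\longrightarrow \MF(\cA,W)
\]
which is injective on $\HF(\bL,U)$ for every $U$. Injectivity is far from making $(\cA,W)$ a mirror. For an embedded two-sphere, $\cA$ is the ground field and $\cF(U)$ is just the complex $\CF(\bL,U)$.

Surjectivity is known in several families of examples. These include the orbifolds $\bP^1_{a,b,c}$ \cite{CHL17}, the Sklyanin mirrors of the elliptic curve (Lee \cite{Lee}), and consistent dimers (Bocklandt \cite{Bo} and \cite[Chapter 10]{CHL}), whose deformations were treated by Bocklandt and van de Kreeke \cite{BK}. J.~Smith \cite{Sm} handled filtered deformations of exterior algebras, such as Floer algebras of monotone tori. The closest general result is due to Hong, Lau and Tan \cite{HLT}; see also \cite{LT}. They assume that $\bL$ is $\Z$-graded with immersed generators of positive degree, so that $W=0$. They prove by Koszul duality that the \emph{extended} functor, whose target is a dg algebra, is an equivalence from the category generated by $\bL$ to finite-dimensional modules. They pass to $\cA$ under the further hypothesis that the dg algebra has cohomology only in degree zero. In these works the homological regularity of the mirror algebra is either assumed or verified for the algebra at hand.

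In this paper we show that \emph{the superpotential itself forces this regularity}. No $\Z$-grading is needed. We work over the Novikov field $\Lambda$ and, as in \cite{HLT}, complete path algebras by path length. Write $\modA$ for the dg category of finite-dimensional $A_\infty$-modules over $A$. The functor $\cF$ is the composite of the Yoneda functor and a dg functor $\cB:\modA\to\MF(\cA,W)$.

There are two natural ways to choose the $X_e$. The \emph{full choice} takes all odd generators. The \emph{Jacobi choice}, for cyclic $A$ and Lagrangians of odd dimension, takes all odd generators except the point classes; then $\cA$ is the Jacobi algebra of the spacetime superpotential. For immersed spheres, the odd immersed generators used in \cite{CHL} give the full choice in even dimensions and the Jacobi choice in odd dimensions. For the full choice we have a complete answer.

\begin{theorem}[Theorem \ref{thm:full}]\label{thm:A}
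For the full choice, $\cF$ is bijective on $\HF(\bL,\bL)$ if and only if the relations $P_f$ have no syzygies. In that case $\cF$ is bijective on $\HF(\bL,U)$ for every $U$, and $\cB:\modA\to\MF(\cA,W)$ is a quasi-equivalence.

These properties hold whenever no $W_i$ is nilpotent. If all $W_i$ are nonzero in $\cA$, they hold only in this case.
\end{theorem}

Non-nilpotency is easy to test. For one Lagrangian it suffices that $W$ be nonconstant along a single formal curve of ordinary weak bounding cochains through $b=0$. It also has a meaning inside the Fukaya category: no $W_i$ is nilpotent exactly when each shift $L_i[1]$ is a summand of an iterated extension of the $L_j$.

For the Jacobi choice there is an exceptional case, which we describe exactly.

\begin{theorem}[Section \ref{sec:Jac}]\label{thm:B}
For the Jacobi choice, assume one of the following:
\begin{enumerate}
\item[(a)] $\bL$ is a single Lagrangian and $W$ is not nilpotent;
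\item[(b)] $\cA$ is indecomposable as an algebra and $W$ is not a zero divisor.
\end{enumerate}
If $\cA/W$ is infinite-dimensional, then $\cA$ is $3$-Calabi-Yau, $\cF$ is bijective on $\HF(\bL,U)$ for every $U$, and $\cB$ is a quasi-equivalence. If $\cA/W$ is finite-dimensional, then for every $U$
\[
\dim H^\bullet\Hom(\cF(\bL),\cF(U))=2\dim\HF(\bL,U).
\]
\end{theorem}

The Calabi-Yau assertion is proved for any completed Jacobi algebra with a central element in its arrow ideal. Its prototype is Davison's theorem \cite{Da} that a dimer algebra with the cancellation property is $3$-Calabi-Yau unless the surface is a sphere.

When $\cB$ is a quasi-equivalence, $\bL$ split-generates and $A$ is homologically smooth, we obtain homological mirror symmetry without computing any morphism space between matrix factorizations (Corollary \ref{cor:HMS}). We apply this to the pillowcase $\bP^1_{2,2,2,2}$, where the question was left open in \cite[Section 8.2]{CHL}, and to its noncommutative mirrors (Theorem \ref{thm:pillow}).

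The proof of Theorem \ref{thm:A} rests on two observations. A syzygy among the relations forces some $W_j$ to be nilpotent. On the other hand, if $\cF$ is bijective, the module of syzygies defines a twisted complex which is a zero object. A zero object can be deformed so that its potential moves, and this makes the same $W_j$ non-nilpotent.

Our answer for the Jacobi choice is not complete. Outside cases (a) and (b) we prove that the Calabi-Yau property is sufficient for bijectivity, but we do not characterize bijectivity. Example \ref{ex:sharp} shows that for several Lagrangians, the condition on $W$ in (b) cannot be weakened to non-nilpotency of the $W_i$. We do not treat the version of $\cA$ completed only with respect to energy.

The paper is arranged as follows. Section \ref{sec:K} computes the cokernel of $\cF$ for an arbitrary choice of deformations. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:full} and \ref{sec:Jac}. Section \ref{sec:app} contains the applications to surfaces.

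\section{The Koszul factorization and the cokernel of the mirror functor}\label{sec:K}

In this section the $X_e$ form an arbitrary set of odd generators. We express the failure of surjectivity through a complex of length at most three.

\subsection{Review of the extended mirror}
As in \cite{CHL}, the arguments are algebraic and apply to any version of Floer theory with the following properties.

\begin{assumption}
$\Fuk(X)$ is a $\Z_2$-graded, strictly unital $A_\infty$-category over $\Lambda$ with $m_0=0$. It contains the $L_i$, and every $\CF(\bL,U)$ is finite-dimensional. Poincar\'e duality holds: there is a homogeneous linear form $\mathrm{tr}$ on $\HF(\bL,\bL)$ such that $(u,v)\mapsto \mathrm{tr}(uv)$ is a perfect pairing.
\end{assumption}

Fix a homogeneous basis of each $\CF(L_i,L_j)$. The resulting basis of $A$ consists of the units, the chosen odd generators $X_e$, the other even generators $Y_f$, and the other odd generators $Z_g$. A non-unit generator in $\CF(L_i,L_j)$ has a dual arrow from $i$ to $j$ of the opposite parity, written $x_e$, $y_f$ or $z_g$. Paths are read from right to left.

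Let $S=\bigoplus_i\Lambda\pi_i$ be the span of the trivial paths. Let $G_0,G_1,G_2$ be the spans of the $x_e$, the $y_f$ and the $z_g$, and let $G$ be their sum. Let $\Gamma$ be the completed path algebra on all these arrows, and $\fn=G\otimes_S\Gamma$ its arrow ideal. We give $G_p$ \emph{weight} $p$. Then $\Gamma=\prod_{p\ge0}\Gamma_p$, and parity is weight modulo $2$.

For $\tilde b=\sum x_eX_e+\sum y_fY_f+\sum z_gZ_g$ write
\[
m(e^{\tilde b})=\tW\,\one_\bL+\sum (dx_e)X_e+\sum (dy_f)Y_f+\sum (dz_g)Z_g .
\]
By \cite[Proposition 9.6]{CHL}, $d$ extends to an odd derivation with $d\tW=0$ and $d^2=[\tW,\cdot\,]$. We use the ordinary Leibniz rule. It differs from the rule of \cite{CHL} by twisting products with the Koszul sign, which does not affect $\Gamma_0$. Since $m_0=0$, both $\tW$ and $d\Gamma$ lie in $\fn$.

Because $d$ is odd and the arrows have weight at most two, $d$ lowers weight by at most one. Let $d_0$ be its component of weight $-1$. Then $d_0^2=0$, $d_0y_f=P_f$ and $H_0(\Gamma,d_0)=\cA$. Denote the projection $\Gamma\to\cA$ by $a\mapsto\bar a$ and its kernel by $I$. We have $d\Gamma\subset I$, and $\tW$ projects to $W$. We write $\fm$ for the arrow ideal of $\cA$, $S_i$ for the simple modules, and $\oA=\cA/W\cA$.

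A \emph{curved module} is a $\Z_2$-graded $\Gamma$-module with an odd operator $d$ which satisfies the Leibniz rule and $d^2=\tW$. Dualizing the reduced bar construction identifies $\modA$ with the dg category of curved modules $\Gamma\otimes_SV$, $\dim V<\infty$; see \cite{Po,Bu}. The Yoneda functor becomes the extended mirror functor $U\mapsto\Gamma\otimes_S\CF(\bL,U)$ of \cite[Theorem 9.16]{CHL}. Setting $y_f=z_g=0$ in its formulas gives those of $\cF$. Thus $\cF$ is the Yoneda functor followed by
\[
\cB=\cA\otimes_\Gamma(-):\modA\longrightarrow\MF(\cA,W).
\]
Matrix factorizations are always finitely generated and projective over $\cA$.

We use two standard tools. The first is the theory of pseudocompact modules, that is, inverse limits of finite-dimensional ones, with $\Lambda$ discrete \cite{Br}. For these, continuous maps have closed image, inverse limits are exact, Nakayama's lemma holds, and projectives are products of summands of $\cA$. Their tensor products are understood to be completed. The second is the following form of the perturbation lemma.
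\begin{itemize}
\item[(P)] Let $C=\prod_{p\ge0}C_p$ have an odd differential $\partial+\partial'$, where $\partial$ lowers $p$ by one and $\partial'$ does not lower $p$. Then $H(C,\partial+\partial')$ is the cohomology of an odd differential on $H(C,\partial)$. In particular it vanishes if $\partial$ is exact.
\end{itemize}

\subsection{The Koszul factorization}
Consider the $\cA$-bimodule $\bK=\bK_0\oplus\dots\oplus\bK_3$ with
\[
\bK_0=\cA\otimes_S\cA,\qquad \bK_{p+1}=\cA\otimes_SG_p\otimes_S\cA .
\]
Put $\epsilon=1\otimes1\in\bK_0$. Let $\Delta:\Gamma\to\bK$ be the continuous $S$-linear derivation which sends an arrow $g$ to $1\otimes g\otimes1$. Define a bimodule endomorphism $D$ by
\begin{equation}\label{eq:D}
D\epsilon=-\Delta\tW,\qquad D\Delta a=\epsilon\bar a-\bar a\epsilon-\Delta(da)
\end{equation}
for arrows $a$. Since $d\Gamma\subset I$ and odd elements lie in $I$, both sides of the second formula are derivations in $a$. So it holds for all $a\in\Gamma$.

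\begin{lemma}\label{lem:D}
$D^2v=Wv-vW$ for all $v\in\bK$. Moreover $D=\partial+D'$, where $\partial\bK_p\subset\bK_{p-1}$, $\partial^2=0$, and $D'$ raises the index.
\end{lemma}

\begin{proof}
From $d\tW=0$ we get $D^2\epsilon=W\epsilon-\epsilon W$. Next,
\[
D^2\Delta a=-(\Delta\tW)\bar a+\bar a\,\Delta\tW+\Delta(\tW a-a\tW)=W\Delta a-(\Delta a)W .
\]
The decomposition follows from that of $d$, and $\partial^2$ is the part of $D^2$ which lowers the index by two.
\end{proof}

The symbol $H_p$ will always denote homology with respect to $\partial$ or $d_0$.

\begin{definition}
The \emph{Koszul factorization} is the right module $K=S\otimes_\cA\bK$ with the operator $D$. Its underlying complex, with its augmentation, is
\[
0\to G_2\otimes_S\cA\xrightarrow{\ \partial\ }G_1\otimes_S\cA\xrightarrow{\ \partial\ }G_0\otimes_S\cA\xrightarrow{\ \partial\ }\cA\to S\to0 .
\]
We say that $K$ \emph{is a resolution} if this sequence is exact. We put $N=\ker(\partial|_{K_2})\oplus K_3$, a $D$-stable submodule of $K$.
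\end{definition}

The middle map is the matrix $(P_{ef})$ defined by $P_f=\sum_ex_eP_{ef}$. Its kernel is what we call the syzygies of the relations. For the full choice $G_2=0$, so $K$ is a resolution exactly when there are no syzygies.

The sequence
\begin{equation}\label{eq:pres}
\bK_2\to\bK_1\to\bK_0\to\cA\to0
\end{equation}
is exact: it is the usual conormal sequence of an algebra given by generators and relations. All its terms are projective on each side, so it splits on each side.

\begin{lemma}\label{lem:low}
Let $M$ be a pseudocompact right module.
\begin{enumerate}
\item $H_0(M\otimes\bK)=M$ and $H_1(M\otimes\bK)=0$.
\item If $H_p(S\otimes\bK)=0$, then $H_p(M\otimes\bK)=0$.
\item The map $H_2(\bK)\to H_2(S\otimes\bK)$ is surjective.
\end{enumerate}
The same holds for left modules. Hence $H_2(S\otimes\bK)=0$ if and only if $H_2(\bK\otimes S)=0$.
\end{lemma}

\begin{proof}
Part (1) follows from the splitting of \eqref{eq:pres}. The functor $M\mapsto M\otimes\bK$ is exact, so (2) follows by induction on length and passage to the limit. Part (3) follows from $H_1(\fm\otimes\bK)=0$. By (2) and (3), each of the two vanishing conditions is equivalent to $H_2(\bK)=0$.
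\end{proof}

\subsection{The cokernel}
\begin{prop}\label{prop:coker}
$K$ is the $\cA$-linear dual of $\cF(\bL)$. For every $U$, the cokernel of
\[
\cF:\HF(\bL,U)\longrightarrow H^\bullet\Hom(\cF(\bL),\cF(U))
\]
is isomorphic to the cohomology of $N\otimes_\cA\cF(U)$.
\end{prop}

\begin{proof}
Let $F$ be a $\Z_2$-graded $\Gamma$-module with an odd operator $d$ satisfying the Leibniz rule. Put $C(F)=F\oplus s(\fn\otimes_\Gamma F)$, where $s$ reverses parity, and
\[
Df=df-s(\tW\otimes f),\qquad Ds(a\otimes f)=af-s\,d(a\otimes f).
\]
By \eqref{eq:D}, $C(\cA)=K$, and $C(F)=K\otimes_\cA F$ for a matrix factorization $F$.

Let $P=\Gamma\otimes_SA$ be the curved module of $\bL$. Unitality gives
\[
d\one_\bL=\sum\pm x_eX_e+\sum\pm y_fY_f+\sum\pm z_gZ_g\ \in\ \fn P=\fn\otimes_\Gamma P .
\]
Since $d^2\one_\bL=\tW\one_\bL$, the element $\kappa=\one_\bL-s(d\one_\bL)$ is a cycle of $C(P)$. Hence the map
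\[
\Hom_\Gamma(P,F)\to C(F),\qquad\phi\mapsto C(\phi)\kappa
\]
commutes with the differentials. Its components are, up to sign, the values of $\phi$ on the basis of $A$, so it is bijective. This proves the first assertion and identifies $\Hom(\cF(\bL),\cF(U))$ with $K\otimes\cF(U)$.

The augmentation $K\to S$ then becomes the map $\Psi(\phi)=\phi(\one_\bL)|_{b=0}\in\CF(\bL,U)$. As observed in \cite[Theorem 6.10]{CHL}, unitality gives $\Psi\cF_1(p)=\pm p$. So the cokernel of $\cF$ is the cohomology of $K'\otimes\cF(U)$, where $K'=\ker(K\to S)$. By Lemma \ref{lem:low}(1), $\partial$ is exact on $K'/N$. As $\cF(U)$ is projective, (P) shows that $(K'/N)\otimes\cF(U)$ is acyclic.
\end{proof}

The next statement is a curved counterpart of the passage from the dg algebra to $\cA$ in \cite{HLT}. For power series rings compare \cite{Dy,Tu}. The first step of the proof is a classical argument; see \cite{An,Gi}.

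\begin{prop}\label{prop:equiv}
If $K$ is a resolution, then $\cF$ is bijective on $\HF(\bL,U)$ for all $U$, and $\cB$ is a quasi-equivalence.
\end{prop}

\begin{proof}
Now $\partial$ is exact on $N$, so bijectivity follows from Proposition \ref{prop:coker} and (P).

We claim that $d_0$ is exact on $I$. For a dg module $F$ over $(\Gamma,d_0)$, let $C_0(F)$ be the cone of $\fn\otimes_\Gamma F\to F$. This is an exact functor. Both $C_0(\Gamma)$ and $C_0(\cA)=(K,\partial)$ resolve $S$, so $\fn\otimes_\Gamma I\to I$ is a quasi-isomorphism. Suppose that $p$ is minimal with $H_p(I)\ne0$. The quotient of $\fn\otimes_\Gamma I$ by $G_0\otimes_SI$ is filtered by $G_1\otimes_SI$ and $G_2\otimes_SI$, so it has no homology in weight $p$. Hence $H_p(I)=\sum_ex_eH_p(I)$, contradicting Nakayama's lemma.

On morphism complexes $\cB$ is surjective, and its kernel consists of the matrices with entries in $I$. This kernel is acyclic by the claim and (P).

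Finally let $(\cA\otimes_SV,\delta)$ be a matrix factorization. Lift $\delta$ to an odd operator $\nabla$ on $\Gamma\otimes_SV$ satisfying the Leibniz rule. Then $\Theta=\nabla^2-\tW$ is $\Gamma$-linear, has entries in $I$, and commutes with $\nabla$. Suppose that its entries have weight at least $p$. The part of weight $p-1$ in $[\nabla,\Theta]=0$ reads $d_0\Theta_p=0$. So $\Theta_p=d_0\eta$ for an odd matrix $\eta$ of weight $p+1$. After replacing $\nabla$ by $\nabla-\eta$, the entries of $\Theta$ have weight at least $p+1$. The process converges to a curved module whose image under $\cB$ is the given factorization.
\end{proof}

\section{The mirror functor from all odd deformations}\label{sec:full}

In this section we make the full choice. A \emph{positive complex} is a finite one-sided twisted complex whose terms are unshifted copies of the $L_j$. In other words, it is an iterated extension of the $L_j$. We prove the following form of Theorem \ref{thm:A}.

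\begin{theorem}\label{thm:full}
The following are equivalent.
\begin{enumerate}
\item $\cF$ is bijective on $\HF(\bL,\bL)$.
\item $\cF$ is bijective on $\HF(\bL,U)$ for all $U$, and $\cB$ is a quasi-equivalence.
\item $K$ is a resolution.
\end{enumerate}
Each of the next three conditions holds if and only if \textup{(3)} holds and all $W_i$ are nonzero in $\cA$.
\begin{enumerate}
\setcounter{enumi}{3}
\item No $W_i$ is nilpotent.
\item $W$ is not a zero divisor in $\cA$.
\item Each $L_i[1]$ is a direct summand of a positive complex in the derived category.
\end{enumerate}
\end{theorem}

\subsection{Syzygies and nilpotency}
Here $\bK_3=0$, so $N=H_2(K)$. Put $\bN=H_2(\bK)\subset\bK_2$. The operator $D$ vanishes on $\bN$ and on $N$. Therefore Lemma \ref{lem:D} gives
\begin{equation}\label{eq:WN}
Wv=vW\quad(v\in\bN),\qquad NW=0 .
\end{equation}
Since \eqref{eq:pres} splits, $\bN$ is a direct summand of $\bK_2$ on each side, and $N=S\otimes_\cA\bN$.

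\begin{lemma}\label{lem:nil}
If $N\ne0$, there is a vertex $j$ such that $N\pi_j\ne0$ and $W_j$ is nilpotent.
\end{lemma}

\begin{proof}
As a right module, $\bN$ is a nonzero summand of $\bK_2$. So for some $j$ there is $v\in\bN\pi_j$ with nonzero image in $\bK_2\otimes_\cA S=\cA\otimes_SG_1$. Nakayama's lemma for the left module $\bN\pi_j$ gives $N\pi_j\ne0$.

Choose a continuous linear form on $\cA\otimes_SG_1\pi_j$ with value $1$ on the image of $v$. It induces a map of right modules
\[
\ell:\bK_2=(\cA\otimes_SG_1)\otimes_S\cA\longrightarrow\pi_j\cA .
\]
The element $\ell(v)\in\pi_j+\pi_j\fm\pi_j$ is a unit of $\pi_j\cA\pi_j$. By continuity, $\ell$ vanishes on $\fm^n\bK_2$ for some $n$. Then $\ell(v)W^n=\ell(W^nv)=0$ by \eqref{eq:WN}, and so $W_j^n=0$.
\end{proof}

\subsection{Modules as twisted complexes}
Let $M=\bigoplus_iM_i$ be a representation of $Q$ which is \emph{locally nilpotent}: every vector is killed by all sufficiently long paths. For two such representations put
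\[
\CF(L_M,L_{M'})=\bigoplus_{i,j}\Hom_\Lambda(M_i,M'_j)\otimes\CF(L_i,L_j),\qquad b_M=\sum_ex_e|_M\otimes X_e .
\]
Operations with insertions of $b_M$ and $b_{M'}$ are defined and satisfy the usual identities, because on a given vector only finitely many terms are nonzero. By \eqref{eq:MC}, $m(e^{b_M})=0$ exactly when $M$ is an $\oA$-module. In that case we regard $L_M=(\bigoplus_iM_i\otimes L_i,\,b_M)$ as a twisted complex, possibly infinite.

Since all odd generators are among the $X_e$, the positive complexes are exactly the $L_M$ with $\dim M<\infty$. For the same reason, every odd cocycle $\xi\in\CF(L_{M''},L_M)$ between positive complexes defines an extension of $\oA$-modules
\begin{equation}\label{eq:ext}
0\to M\to M'\to M''\to0,\qquad b_{M'}=b_M+b_{M''}+\xi ,
\end{equation}
and every extension arises in this way. It gives an exact triangle $L_M\to L_{M'}\to L_{M''}\xrightarrow{\xi}L_M[1]$.

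\begin{lemma}\label{lem:deform}
Let $M$ be a locally nilpotent $\oA$-module with $\HF(\bL,L_M)=0$. If $M_j\ne0$, then $W_j$ is not nilpotent.
\end{lemma}

\begin{proof}
Filter the first argument of $\CF(L_M,L_M)$ by the submodules killed by $\fm^n$. This writes the complex as the limit of a tower of surjections whose kernels are products of the acyclic complexes $\CF(L_i,L_M)$. Hence $\CF(L_M,L_M)$ is acyclic.

Let $t$ be a central variable. We construct odd elements $b_n=b_M+t\xi_1+\dots+t^n\xi_n$ with
\[
m(e^{b_n})\equiv t\cdot\one\pmod{t^{n+1}},
\]
starting from $b_0=b_M$. Given $b_{n-1}$, write $m(e^{b_{n-1}})\equiv t\cdot\one+t^no$ modulo $t^{n+1}$. The identities $m_1^b(m(e^b))=0$ and $m_1^b(\one)=0$ for $b=b_{n-1}$ give $m_1^{b_M}(o)=0$. By acyclicity $o=-m_1^{b_M}(\xi_n)$ for an odd element $\xi_n$, and this defines $b_n$.

Being odd, $b_n$ has the form $\sum_e\rho_e\otimes X_e$. The operators $\rho_e$ make $M[t]/(t^{n+1})$ a representation of $Q$. It is an iterated extension of copies of $M$, so it is locally nilpotent. By construction the $P_f$ act on it by zero and $W$ acts by $t$. Therefore $W_j^n\ne0$ in $\cA$.
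\end{proof}

\begin{lemma}\label{lem:dual}
Let $E$ be a pseudocompact right $\oA$-module such that $E\otimes_\cA\cF(\bL)$ is acyclic. Then its continuous dual $M$ satisfies $\HF(\bL,L_M)=0$.
\end{lemma}

\begin{proof}
The module $M$ is the union of its finite-dimensional submodules $M'$, and $E=\varprojlim M'^*$. By the definition of $\cF$, we have $M'^*\otimes_\cA\cF(\bL)=\CF(L_{M'},\bL)$, up to the sign of the differential. So $\varprojlim\HF(L_{M'},\bL)=0$.

Composition and $\mathrm{tr}$ pair $\HF(\bL,L')$ with $\HF(L',\bL)$, naturally in $L'$. This pairing is perfect for $L'=L_i$, and hence for all finite twisted complexes by the five lemma. The inverse limit above is therefore dual to $\varinjlim\HF(\bL,L_{M'})=\HF(\bL,L_M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}
Proposition \ref{prop:equiv} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(3). By Proposition \ref{prop:coker}, $N\otimes\cF(\bL)$ is acyclic, and $N$ is an $\oA$-module by \eqref{eq:WN}. Lemmas \ref{lem:dual} and \ref{lem:deform} show that $W_j$ is not nilpotent whenever $N\pi_j\ne0$. By Lemma \ref{lem:nil}, $N=0$.

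If (4) holds, then all $W_i$ are nonzero, and (3) holds by Lemma \ref{lem:nil}.

Suppose that (3) holds and all $W_i$ are nonzero. By Lemma \ref{lem:low}, $\oA\otimes\bK$ is a projective resolution of $\oA$ of length two. So the second syzygy $\ann(W)$ of $\oA$ is projective. If it were nonzero it would have a summand $\pi_i\cA$, and then $W_i=0$. This proves (5).

(5)$\Rightarrow$(6). The operator $\delta$ of $\cF(\bL)$ is injective. So $\delta v=Wu=\delta^2u$ implies $v=\delta u$, which says that $\oA\otimes\cF(\bL)$ is acyclic. The continuous dual $M$ of $\oA$ contains $S_i$, and $\HF(\bL,L_M)=0$ by Lemma \ref{lem:dual}. Thus the morphism $L_i\to L_{M'}$ is zero for some finite-dimensional $M'$ with $S_i\subset M'\subset M$. Its cone $L_{M'/S_i}$ is then isomorphic to $L_{M'}\oplus L_i[1]$.

(6)$\Rightarrow$(4). Let $M$ be a finite-dimensional $\oA$-module. By \eqref{eq:ext}, any odd class in $\HF(L_{M''},L_M)$ is killed by an inclusion $M\subset M'$ of finite-dimensional modules. Taking $M''=S_i$, we can kill odd classes in $\HF(L_i,L_M)$. Taking for $L_{M''}$ a positive complex with summand $L_i[1]$, we can kill even classes. Starting from $S$, we obtain an increasing chain of modules in which each inclusion induces zero on $\HF(\bL,-)$. Its union $M$ contains $S$ and has $\HF(\bL,L_M)=0$. Now apply Lemma \ref{lem:deform}. \qed

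\section{Jacobi algebras with a central element}\label{sec:Jac}

In this section we make the Jacobi choice and prove Theorem \ref{thm:B}. The main tool is the self-duality of $\bK$. The functors $\Ext$ and $\Tor$ are taken among all $\cA$-modules.

\subsection{Self-duality}
The algebra $A$ is now cyclic for an odd pairing, as in \cite[Assumption 3.7]{CHL}. The omitted generators $Z_i$ are the point classes, which are dual to the units, and the even generators $Y_e$ are dual to the $X_e$. After adjusting the signs of the variables,
\begin{equation}\label{eq:Ginz}
d_0y_e=\partial_{x_e}\Phi,\qquad d_0z_i=\sum_e\pi_i[x_e,y_e]\pi_i ,
\end{equation}
where $\Phi$ is the spacetime superpotential. The first formula is the computation in \cite[Propositions 3.8 and 6.8]{CHL}. For the second, cyclicity and unitality show that only $m_2$ contributes to the coefficient of a point class; compare \cite[Proposition 9.10]{CHL}.

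Thus $\cA$ is a completed Jacobi algebra, and $(\bK,\partial)$ is its standard self-dual bimodule complex \cite{Gi,Bo08}. If $K$ is a resolution, then $\bK$ resolves $\cA$ by Lemma \ref{lem:low}, so $\cA$ is $3$-Calabi-Yau as a complete algebra.

Let $M$ be a finite-dimensional left module and $F$ any left module. Self-duality identifies the complexes $\Hom_\cA(\bK_p\otimes M,F)$ and $(M^*\otimes\bK_{3-p})\otimes_\cA F$. The terms of $\bK\otimes M$ with $p\le2$ begin a resolution of $M$ by finitely generated projectives. Hence
\begin{equation}\label{eq:dual}
\Hom(M,F)=H_3(M^*\otimes\bK\otimes F),\qquad \Ext^1(M,F)=H_2(M^*\otimes\bK\otimes F),
\end{equation}
and $\Ext^2(M,F)$ embeds in $H_1(M^*\otimes\bK\otimes F)$. In particular
\begin{equation}\label{eq:ext2}
\Ext^2(M,\cA)=0 .
\end{equation}
For finite-dimensional $\cA$ this is the Gorenstein property found by Keller and Reiten \cite{KR}. If $W$ kills $M$ and is injective on $F$, we also have
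\begin{equation}\label{eq:Rees}
\Hom(M,F)=0,\qquad \Ext^1(M,F)=\Hom(M,F/WF).
\end{equation}
All these statements hold for right modules as well.

\begin{lemma}\label{lem:socle}
Let $\cA$ be indecomposable, and let $B$ be $\cA$ or $\oA$. Suppose that $\Hom_B(-,B)$ is exact on finite-dimensional left $B$-modules and on finite-dimensional right $B$-modules. If $B$ has nonzero left socle, then it is finite-dimensional and self-injective.
\end{lemma}

\begin{proof}
Suppose that $S_i$ embeds in $B\pi_j$. The module $E_n=(\pi_iB/\pi_i\fm^{n+1}B)^*$ has socle $S_i$, so the embedding extends to an embedding $E_n\subset B\pi_j$. If $\pi_i\fm^nB\ne0$, then $\fm^nE_n\neq0$, and so $S_i\subset\fm^nE_n\subset\fm^nB$. This is impossible for large $n$. Therefore $E_n=(\pi_iB)^*$ for large $n$. This module is injective and $B\pi_j$ is indecomposable, so $B\pi_j=E_n$.

Let $J\ne\emptyset$ be the set of $j$ with $\dim B\pi_j<\infty$. We have shown that $B\pi_j$ is injective for $j\in J$, and that $B\pi_l$ has no socle for $l\notin J$. For such $j$ and $l$ we get $\pi_jB\pi_l=\Hom(B\pi_j,B\pi_l)=0$. In particular $\pi_jB$ is finite-dimensional for $j\in J$. The same argument on the right shows that $J$ is exactly the set of $j$ with $\dim\pi_jB<\infty$, and that $\pi_lB\pi_j=0$. By Nakayama's lemma $\pi_j\cA\pi_l=\pi_l\cA\pi_j=0$. Since $\cA$ is indecomposable, $J$ contains every vertex.
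\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} in case \textup{(b)}]
By \eqref{eq:Rees} and \eqref{eq:ext2}, Lemma \ref{lem:socle} applies to $B=\oA$. By \eqref{eq:dual} and \eqref{eq:Rees}, $H_3(K)=0$ and $H_2(K)=\Hom(S,\oA)$ is the left socle of $\oA$.

If $\oA$ is infinite-dimensional, this socle vanishes. Then $K$ is a resolution, and Proposition \ref{prop:equiv} applies.

Otherwise $\oA$ is a basic self-injective algebra. Its left and right socles agree, so $H_2(K)\cong S$ as a right module. The kernel $K_3\oplus\partial K_3$ of $N\to H_2(K)$ is $D$-stable, and $\partial$ is exact on it. By Proposition \ref{prop:coker} and (P), the cokernel of $\cF$ is the cohomology of $S\otimes\cF(U)=\CF(\bL,U)$.
\end{proof}

\subsection{A single Lagrangian}
Now let $k=1$, so that $\cA$ is local and $S=\Lambda$. Assume that $W$ is not nilpotent. Then $\cA$ is infinite-dimensional, and we have the implication
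\begin{equation}\label{eq:23}
H_2(K)=0\ \Longrightarrow\ H_3(K)=\Hom(S,\cA)=0 .
\end{equation}
Indeed, if $H_2(K)=0$, then Lemma \ref{lem:low} and \eqref{eq:dual} give $\Ext^1(M,\cA)=0$ for all finite-dimensional $M$ on either side, and Lemma \ref{lem:socle} applies to $B=\cA$.

\begin{lemma}\label{lem:depth}
Suppose that $H_2(K)\ne0$. Then every left module $F$ with $\Ext^1(S,F)=0$ satisfies $F=\fm F$. The same holds for right modules.
\end{lemma}

\begin{proof}
If $F\ne\fm F$, the projection $\cA\to S$ factors through $F$. For $M=(\cA/\fm^n)^*$, the map
\[
H_2(M^*\otimes\bK)\to H_2(M^*\otimes\bK\otimes S)
\]
then factors through $\Ext^1(M,F)$, which is zero by induction on length. In the limit over $n$, the map $H_2(\bK)\to H_2(\bK\otimes S)$ is zero. By Lemma \ref{lem:low} it is surjective with nonzero target, a contradiction.
\end{proof}

Let $\ft=\bigcup_j\ann(W^j)\subset\fm$, and put $R=\cA/\ft\subset\cA[W^{-1}]$ and $\bar R=R/WR$. The ring $R$ is nonzero. We do not yet know that $\ft$ is closed.

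\begin{prop}\label{prop:one}
If $H_2(K)\ne0$, then $\oA$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $R^+$ be the left module of those $q\in\cA[W^{-1}]$ for which $\fm^nq\subset R$ for some $n$. Since $\fm$ is finitely generated, $\cA[W^{-1}]/R^+$ has no socle. Also $\Ext^1(S,\cA[W^{-1}])=0$, because $W$ acts on this group both by zero and invertibly. Hence $\Ext^1(S,R^+)=0$, and Lemma \ref{lem:depth} gives $R^+=\fm R^+$. We argue in the same way on the right. This yields $n$ and elements $q_e,q'_e\in\cA[W^{-1}]$ with
\begin{equation}\label{eq:q}
1=\sum_ex_eq_e=\sum_eq'_ex_e,\qquad \fm^nq_e\subset R,\qquad q'_e\fm^n\subset R .
\end{equation}

\emph{Step 1: $\ft=\ann(W^j)$ for some $j$.} Iterating the second expression for $1$ gives
\[
q_e=\sum q'_{e_1}\cdots q'_{e_n}\,(x_{e_n}\cdots x_{e_1}q_e),
\]
where the factors in parentheses lie in $R$. So $q_e\fm^{n^2+l}R\subset\fm^lR$ for all $l$. If $\bar\ft$ is the closure of $\ft$, it follows that left multiplication by $q_e$ preserves $\bar\ft/\ft=\bigcap_l\fm^lR$. The first expression for $1$ now gives $\bar\ft=\ft+\fm\bar\ft$.

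Thus the complete metrizable space $\bar\ft$ is the increasing union of its closed subspaces $\ann(W^j)+\fm\bar\ft$. By Baire's theorem one of them is open, so it has finite codimension. Hence one of them equals $\bar\ft$, and $\bar\ft=\ann(W^j)$ by Nakayama's lemma. In particular $R$ and $\bar R$ are pseudocompact.

\emph{Step 2: $\bar R$ is finite-dimensional.} The left socle of $\bar R\cong W^{-1}R/R$ is $\{q:\fm q\subset R\}/R$. If all $x_eq$ lie in $\fm^nR$, then $q=\sum q'_ex_eq\in R$. As $R/\fm^nR$ is finite-dimensional, so is the socle. It therefore meets $\fm^l\bar R$ trivially for large $l$. The largest locally nilpotent submodule of $\bar R$ then also meets $\fm^l\bar R$ trivially, so it is finite-dimensional.

This submodule is isomorphic to the kernel $T[W]$ of $W$ on $T=R^+/R$. Since every element of $T$ is killed by a power of $W$, we have $\dim T/WT\le\dim T[W]$. The exact sequence
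\[
0\to T[W]\to\bar R\to R^+/WR^+\to T/WT\to0
\]
shows that $R^+/WR^+$ is finitely generated over $\cA$. It vanishes because $R^+=\fm R^+$. So $\bar R=T[W]$ has finite dimension $r\geq1$, and $R$ is free of rank $r$ over $\Lambda[[W]]$.

\emph{Step 3: an Euler characteristic.} For a finite-dimensional right module $M$, the homology groups of $M\otimes\bK\otimes R$ are
\[
H_0=M\otimes R,\qquad H_1=\Tor_1(M,R),\qquad H_2=\Ext^1(M^*,R),\qquad H_3=0 .
\]
They are finitely generated over $\Lambda[[W]]$ and killed by a power of $W$, so they are finite-dimensional. Their Euler characteristic $\chi(M)$ is additive in $M$, and hence $\chi(M)=\chi(S)\dim M$.

Put $g=\dim\Tor_1(S,R)=\dim\ft/\fm\ft$. Then $\ft$ has $g$ generators as a left ideal. Since $\Tor_1(M,R)\subset M\otimes\ft$, its dimension is at most $g\dim M/MW^j$. For $M=R/W^lR$ we obtain $\chi(M)\ge lr-gjr$, which is positive for large $l$. Therefore $\chi(S)\ge1$.

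If $MW=0$ and both $M$ and $M^*$ are cyclic, then by \eqref{eq:Rees}
\[
\dim M\le\chi(M)\le\dim(M\otimes\bar R)+\dim\Hom(M^*,\bar R)\le2r .
\]
Suppose that $\fm^{2r}\oA\ne0$. Choose a nonzero $a\in\fm^{2r}\oA/\fm^{2r+1}\oA$. Let $M$ be the quotient of $\oA/\fm^{2r+1}\oA$ by a right ideal which is maximal among those not containing $a$. Then $M$ is cyclic with simple socle, so $M^*$ is cyclic too. But $M\fm^{2r}\ne0$ forces $\dim M>2r$. This contradiction shows that $\fm^{2r}\oA=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} in case \textup{(a)}]
If $\oA$ is infinite-dimensional, then $K$ is a resolution by Proposition \ref{prop:one} and \eqref{eq:23}, and Proposition \ref{prop:equiv} applies.

Otherwise $\cA$ is finitely generated over $\Lambda[[W]]$, so $\ft$ is a finite-dimensional two-sided ideal. Suppose that $\ft\ne0$. Then both socles of $\cA$ are nonzero. The left module $F=\Hom_\Lambda(\cA,\Lambda)$ is injective, and $F\ne\fm F$ because the forms in $\fm F$ vanish on the right socle. Lemma \ref{lem:depth} gives $H_2(K)=0$, and then \eqref{eq:23} says that the left socle is zero, a contradiction. Hence $W$ is not a zero divisor, and case (b) applies.
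\end{proof}

\section{Punctured surfaces and the pillowcase}\label{sec:app}

We first record the consequence for homological mirror symmetry, and then turn to the surfaces studied in \cite{CHL}.

\begin{cor}\label{cor:HMS}
Suppose that $K$ is a resolution. Then $\cF$ is fully faithful on the subcategory of $D^\pi\Fuk(X)$ split-generated by $\bL$. If moreover $\bL$ split-generates and $A$ is homologically smooth, then $\cF$ induces an equivalence
\[
D^\pi\Fuk(X)\simeq H^0\MF(\cA,W).
\]
\end{cor}

\begin{proof}
The Yoneda functor identifies the subcategory with the perfect $A$-modules. These have finite-dimensional cohomology, and over a smooth algebra every module with finite-dimensional cohomology is perfect. Such modules have minimal models in $\modA$. Now use Proposition \ref{prop:equiv}.
\end{proof}

\subsection{Dimers without consistency}
Let $\bL$ be the collection of zigzag Lagrangians of a dimer on a punctured surface. By \cite[Chapter 10]{CHL}, the Jacobi choice gives the Jacobi algebra of the dual dimer $Q^\vee$, and $W_i$ is the boundary of a face through the vertex $i$. The embedding theorem there assumes zigzag consistency. For the subcategory generated by $\bL$, this assumption can be dropped once the point classes are added as deformations.

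\begin{prop}\label{prop:dimer}
Suppose that every arrow of $Q^\vee$ lies in a perfect matching. Then conditions \textup{(1)--(6)} of Theorem \ref{thm:full} hold for the full choice.
\end{prop}

\begin{proof}
Place $\Lambda[[t]]$ at each vertex. Let the variables dual to the point classes act by zero. Let $x_e$ act by $t^{n_e}$, where $n_e\ge1$ is the number of perfect matchings containing $e$. Every face acts by $t^n$, where $n$ is the total number of perfect matchings. So the relations hold, and each $W_i$ acts by $t^n$.
\end{proof}

\begin{example}\label{ex:sharp}
The proposition fails for the Jacobi choice. Take the dimer on the torus with one vertex and three arrows $c,u,v$, and subdivide $c=c_5\cdots c_1$. The result $Q^\vee$ has vertices $0,\dots,4$, arrows $c_i:i-1\to i$ (the vertex $5$ is $0$), and potential $\Phi=ch$ with $h=uv-vu$. The algebra $\cA$ is indecomposable. No $W_i$ is nilpotent, by the proof above, and $\oA$ surjects onto $\Lambda\langle\!\langle u,v\rangle\!\rangle$. The vertices $1$ and $4$ are not adjacent, so $\CF(L_1,L_4)=0$. We claim that
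\[
\dim H^\bullet\Hom(\cF(L_1),\cF(L_4))=1 .
\]

For $0\le p<q\le5$, each path from $q$ to $p$ is $c_p\cdots c_1\,a\,c_5\cdots c_{q+1}$ for a unique loop $a$ at $0$. The relations are $[c,u]$, $[c,v]$ and $c_{i-1}\cdots c_1\,h\,c_5\cdots c_{i+1}$. Extending the last of these to an element from $q$ to $p$ produces a factor $ch$ or $hc$, except possibly when $q=i=p+1$. Thus $\pi_p\cA\pi_q\cong\pi_0\cA\pi_0$ for $q\ge p+2$, while $\pi_2\cA\pi_3\cong\pi_0\cA\pi_0/\Lambda h$. Here $h\ne0$, because all relations have length six.

By Proposition \ref{prop:coker} and self-duality, the morphism complex is a perturbation, in the sense of (P), of $\pi_1K\otimes\bK\otimes S_4$ with the differential $\partial$. The latter complex is filtered by four squares with terms $\pi_p\cA\pi_q$, $p\le2$, $q\ge3$. Their maps are left multiplication by $c_1$ or $c_2$ and right multiplication by $c_4$ or $c_5$. All these maps are bijective, except the two with target $\pi_2\cA\pi_3$. So three squares are exact and the fourth has one-dimensional homology. The claim follows from (P).
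\end{example}

\subsection{Homological mirror symmetry for the pillowcase}
Let $X=E/\Z_2=\bP^1_{2,2,2,2}$, where $E$ is a two-torus. As in \cite[Chapter 7]{CHL}, objects of $\Fuk(X)$ are images of compact unobstructed Lagrangians in $E$, and morphisms are the invariant parts of the Floer complexes of their preimages.

In \cite[Section 8.4]{CHL} the reference $\bL_{(\lambda,t)}$ consists of two circles, the first translated by $t$ and given holonomy $\lambda\in U(1)$. We take $|t|<\frac12$, so that it does not cross an orbifold point. The quiver has two vertices, with arrows $x,z$ in one direction and $y,w$ in the other. The Jacobi choice gives a mirror $(\cA_{(\lambda,t)},W_{(\lambda,t)})$ with
\[
\Phi=\alpha\,xyzw+\beta\,wzyx+\tfrac{\gamma}{2}\big((wx)^2+(yz)^2\big)+\tfrac{\theta}{2}\big((xy)^2+(zw)^2\big).
\]
At $(\lambda,t)=(1,0)$ the algebra is the completed noncommutative resolution of the conifold. The coefficients are the series called $A,B,C,D$ in \cite[Section 8.4]{CHL}. Normalize the valuation by the area of the smallest rectangle at $t=0$. The first terms of those series give
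\[
\val\alpha=1-2t,\qquad \val\beta=1+2t,
\]
\[
\val\gamma\ge\min(3-2t,\,3+6t),\qquad \val\theta\ge\min(3+2t,\,3-6t).
\]
In particular
\begin{equation}\label{eq:val}
\val\alpha<\val\theta,\qquad\val\beta<\val\gamma .
\end{equation}

\begin{theorem}\label{thm:pillow}
For all $\lambda\in U(1)$ and $|t|<\frac12$, the mirror functor induces an equivalence
\[
D^\pi\Fuk(\bP^1_{2,2,2,2})\simeq H^0\MF(\cA_{(\lambda,t)},W_{(\lambda,t)}).
\]
\end{theorem}

\begin{proof}
We verify the hypotheses of Corollary \ref{cor:HMS}. Consider the tensor
\[
\tau=\alpha(xyzw+zwxy)+\beta(xwzy+zyxw)+\gamma(xwxw+zyzy)+\theta(xyxy+zwzw).
\]
It is called \emph{geometric} if contracting any two cyclically adjacent factors with nonzero linear forms gives a nonzero result. Van den Bergh \cite[Theorem 4.31]{VdB} proved that in this case each simple module of the graded Jacobi algebra has a minimal projective resolution with $1,2,2,1$ generators, in degrees $0,1,3,4$. See \cite[Section 6]{OU} for the translation from $\Z$-algebras.

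Let $\phi$ and $\psi$ be linear forms on the spans of $x,z$ and of $y,w$. Put
\[
p=\phi(x)\psi(y),\quad p'=\phi(z)\psi(w),\quad q=\phi(x)\psi(w),\quad q'=\phi(z)\psi(y),
\]
so that $pp'=qq'$. Since $\tau$ is invariant under rotation by two places, there are two contractions to examine. They vanish, respectively, when
\[
\begin{pmatrix}\theta&\alpha\\ \alpha&\theta\end{pmatrix}\binom{p}{p'}=\begin{pmatrix}\gamma&\beta\\ \beta&\gamma\end{pmatrix}\binom{q}{q'}=0
\qquad\text{or}\qquad
\begin{pmatrix}\theta&\beta\\ \beta&\theta\end{pmatrix}\binom{p}{p'}=\begin{pmatrix}\gamma&\alpha\\ \alpha&\gamma\end{pmatrix}\binom{q}{q'}=0 .
\]
In the first system both matrices are invertible by \eqref{eq:val}. In the second at least one is invertible, since $\val(\alpha\beta)<\val(\gamma\theta)$. Then $pp'=qq'=0$, and $\alpha\beta\ne0$ forces $p=p'=q=q'=0$. In either case $\phi$ or $\psi$ is zero, so $\tau$ is geometric.

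Completion preserves exactness of the graded resolution. Hence $\ker(\partial|_{\pi_iK_2})$ is projective on one generator of path degree four. By \eqref{eq:Ginz}, $\partial z_i$ is a nonzero element of that degree. So $K$ is a resolution.

By Abouzaid and Smith \cite[Section 6]{AS}, the graded split-closed Fukaya category of $E$ is the derived category of an elliptic curve over $\Lambda$. We may arrange that a lift of $L_2$ corresponds to a skyscraper sheaf $\mathcal O_o$. A lift of $L_1$ has a different slope, so it corresponds to an object $V$ of nonzero rank. These two objects generate all twists $V(no)$, $n\in\Z$, and hence split-generate. Every object of $\Fuk(X)$ is an image of an object of $\Fuk(E)$, so $\bL_{(\lambda,t)}$ split-generates.

It also follows that the Floer algebra $\widetilde A$ of all the lifts is homologically smooth. The algebra $A$ is Morita equivalent to $\widetilde A\rtimes\Z_2$. In characteristic zero, the diagonal bimodule of this crossed product is a summand of the bimodule induced from the diagonal of $\widetilde A$. Thus $A$ is smooth.
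\end{proof}

\end{document}
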